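\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Gt}{\mathcal{G}(\theta)}
\newcommand{\Ct}{\mathcal{C}(\theta)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}

\title{On the Existence and Uniqueness of Equilibria in\\ Networked Cournot Competition with a Market Maker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the game of Cai, Bose, and Wierman, in which Cournot firms supply separate markets and a market maker moves their product across a constrained network. The main theorem of their paper gives conditions on the market maker's objective for an equilibrium to exist, to solve a convex program, and to be unique. We give a short, self-contained proof of the entire theorem. The proof eliminates the firms and maximizes one function of the market maker's action. A single two-sided inequality then yields every claim, with no fixed point theorem and no matrix algebra. The same argument extends uniqueness to a range of objectives for which the original theorem gives only existence.
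\end{abstract}

\section{Introduction}

In a wholesale electricity market, generators decide how much to produce, while a system operator decides how power moves between locations. Each side affects the prices seen by the other. Before choosing an objective for the operator, a designer therefore needs to know whether the resulting game has an equilibrium, and whether it has only one.

Cai, Bose, and Wierman \cite{CBW} answer these questions for an operator, or \emph{market maker}, who maximizes a weighted sum of consumer, producer, and merchandising surplus. Their main theorem \cite[Theorem~2]{CBW} finds two overlapping regions of weights in which an equilibrium exists, and a smaller region in which the equilibria are the solutions of a convex program.

\subsection*{Three regions, three arguments}

The original proof treats the regions separately. In the first, the firms' strategy sets are truncated so that Rosen's existence theorem \cite{Rosen}, which rests on Kakutani's fixed point theorem, applies. In the second, the game has a potential, whose superlevel sets are shown to be compact. In the third, the potential is shown to be concave through a block Hessian, a Schur complement, and the Sherman--Morrison--Woodbury identity. A lemma adapted from Neyman \cite{Neyman} then identifies equilibria with maximizers, and a perturbation of the Hessian gives strong concavity and uniqueness.

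\subsection*{Contributions of this paper.}

\emph{Our aim is to derive the whole theorem from one inequality.} For each action $r$ of the market maker, the firms have a unique equilibrium $q(r)$. Lemma~\ref{lem:key} bounds, from below and from above, the effect of their readjustment when $r$ changes. We then maximize one function $W(r)$. The same maximizer is an equilibrium in both existence regions, even where the game has no potential, and the upper bound in the lemma gives the characterization and uniqueness. The tools are Taylor's theorem, the Cauchy--Schwarz inequality, and the attainment of maxima on compact sets.

Two by-products come with the proof. The threshold $\gamma$ in the theorem acquires a meaning: it bounds the local production displaced by one unit of imports. Also, uniqueness extends to further weights (Corollary~\ref{cor:closed}).

\subsection*{Related literature.}

The model, the theorem, and the function $\hat\Pi$ below are due to \cite{CBW}, which contains the only earlier proof of the full theorem known to us. Its precursor \cite{BCLW} studies three particular objectives and obtains existence from Debreu's theorem. Como, Fagnani, Massai, and Vanelli \cite{CFMV} let firms sell in several markets. They prove existence under concavity assumptions, and a potential characterization for social welfare with affine demand.

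Our ingredients are classical. The potential for linear Cournot competition comes from Slade \cite{Slade} and Monderer and Shapley \cite{MS}; see \cite{ABHMS} for a networked version. Lemma~\ref{lem:key} is an instance of the principle that maximizing out a strongly concave variable leaves a smooth value function \cite{Danskin,Nesterov}, and its Cauchy--Schwarz step is a scalar counterpart of the Schur complement in \cite{CBW}. Maximizing a value function is a standard way to produce a saddle point \cite[Chapter~VI]{ET}. That Cournot firms only partly offset an outside change in supply is familiar from Farrell and Shapiro \cite{FS}. Our contribution is to see that one value function handles all cases of the theorem, with its exact constant. None of the cited results is assumed in the proofs.

\section{Model}

We use the model of \cite{CBW}. There are finite nonempty sets $\Mcal$ of markets and $\Fcal$ of firms.\footnote{With no firms, part (a) of Theorem~\ref{thm:main} is immediate from compactness and part (b) is vacuous.} Firm $f$ sells only in market $\Mcal(f)$, and $\Fcal(m)$ is the possibly empty set of firms in market $m$. Firm $f$ chooses $q_f\ge0$ at cost $c_f(q_f)$, where $c_f$ is nondecreasing, convex, and twice continuously differentiable, with $c_f(0)=0$. The market maker chooses a vector of net deliveries $r$ from
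\[
\Pcal':=\Big\{r\in\Pcal:\ \sum_{m} r_m=0\Big\},
\]
where $\Pcal\subseteq\Rset^{|\Mcal|}$ encodes the network constraints. As is implicit in \cite{CBW}, $\Pcal'$ is nonempty.

Local production in market $m$ is $Q_m=Q_m(q):=\sum_{f\in\Fcal(m)}q_f$. The price there is $p_m:=\alpha_m-\beta_m(Q_m+r_m)$, with $\alpha_m,\beta_m>0$. We abbreviate $\alpha_{\Mcal(f)}$ and $\beta_{\Mcal(f)}$ to $\alpha_f$ and $\beta_f$. For weights $\theta=(\theta_C,\theta_P,\theta_M)\in\Rset^3_+$, the payoffs of firm $f$ and of the market maker are
\begin{align*}
\pi_f(q,r)&:=q_f\,p_{\Mcal(f)}-c_f(q_f),\\
\Pi(q,r)&:=\theta_C\sum_m\frac{\beta_m}{2}(Q_m+r_m)^2+\theta_P\sum_f\pi_f(q,r)+\theta_M\sum_m r_mp_m .
\end{align*}
The three sums are the consumer, producer, and merchandising surpluses.

\medskip
\noindent\textbf{Equilibrium definition:} Let $\Gt$ be the game in which all players move at once. We call $q\ge0$ a \emph{firm equilibrium at $r$} if no firm can raise its payoff at $(q,r)$ by changing its own quantity. A \emph{Nash equilibrium} is a pair $(q,r)$ in which $q$ is a firm equilibrium at $r$, and $r$ maximizes $\Pi(q,\cdot)$ over $\Pcal'$.

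\section{Characterizing the Nash Equilibria}

\subsection{Existence and uniqueness}

The conditions involve three constants:
\begin{equation}\label{eq:const}
a:=\theta_M+\theta_P-\theta_C,\qquad b:=2\theta_M-\theta_C,\qquad
\gamma:=1-\min_{m\in\Mcal}\bigg(1+\sum_{f\in\Fcal(m)}\frac{\beta_m}{k_f}\bigg)^{-1},
\end{equation}
where $k_f:=\beta_f+\inf_{t\ge0}c_f''(t)>0$. Note that $0<\gamma<1$. Following \cite{CBW}, let $\Ct$ be the problem of maximizing
\begin{equation}\label{eq:hat}
\hat\Pi(q,r):=\Pi(q,r)-(\theta_M-\theta_P)\sum_m\frac{\beta_m}{2}Q_m^2
-\sum_f\Big[a\frac{\beta_f}{2}q_f^2+(\theta_C-\theta_M)\big(\alpha_fq_f-c_f(q_f)\big)\Big]
\end{equation}
over $q\ge0$ and $r\in\Pcal'$.

\begin{theorem}[Cai, Bose, and Wierman]\label{thm:main}
Let $\Pcal$ be compact and convex.
\begin{enumerate}[(a)]
\item A Nash equilibrium of $\Gt$ exists whenever $b\ge0$ or $a>0$.
\item When $b\ge\gamma a>0$, Nash equilibria exist and are exactly the optimizers of $\Ct$. When $b>\gamma a>0$, there is exactly one.
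\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proofs}. It studies $W(r):=\hat\Pi(q(r),r)$, where $q(r)$ is the firm equilibrium at $r$. Moving $r$ changes $W$ by the market maker's gain from that deviation, plus $a$ times a correction that accounts for the firms' response. The correction is nonnegative, which gives existence when $a>0$. It is of second order, which gives existence when $b\ge0$. Its second-order coefficient is at most $\gamma/2$, which gives part (b).

The argument also covers unbounded networks. Write $a^+:=\max\{a,0\}$.

\begin{corollary}\label{cor:closed}
Let $\Pcal$ be closed and convex, and let $b>\gamma a^+$. Then $\Gt$ has exactly one Nash equilibrium. If $a>0$, it is the only optimizer of $\Ct$.
\end{corollary}

The case $a>0$ is \cite[Corollary~1]{CBW}. The case $a\le0<b$ adds the weights with $\theta_M+\theta_P\le\theta_C<2\theta_M$. For these, the general theorem of \cite{CBW} gives only existence, and only for compact $\Pcal$.

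\subsection{Example with linear costs}

Suppose that every market has $n$ firms with cost $c_f(t)=Ct$, so that $\gamma=n/(n+1)$. While the firms in market $m$ are active, their first-order conditions give
\[
Q_m(q(r))=\gamma\Big(\frac{\alpha_m-C}{\beta_m}-r_m\Big).
\]
Thus a unit of imports displaces exactly $\gamma$ units of local production. For general costs it displaces between $0$ and $\gamma$ units, as noted after Lemma~\ref{lem:key}. The market maker's marginal payoff in market $m$ is $\theta_M\alpha_m-\beta_m(aQ_m+br_m)$. The condition $b\ge\gamma a>0$ therefore ensures that this marginal payoff is nonincreasing in $r_m$ even after the firms respond.

\section{Conclusion}

The three regions of Theorem~\ref{thm:main} are governed by one optimization problem over the network's feasible set. Wherever the theorem promises an equilibrium, any maximizer of $W$ supplies one. Under the condition of part (b), there are no others.

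\section{Proofs}\label{sec:proofs}

For vectors indexed by markets, let $\ip{u}{v}:=\sum_m\beta_mu_mv_m$ and $\norm{u}^2:=\ip{u}{u}$. Define
\begin{align*}
F(q,r)&:=\sum_f\Big[\alpha_fq_f-c_f(q_f)-\frac{\beta_f}{2}q_f^2\Big]-\frac12\norm{Q}^2-\ip{Q}{r},\\
h(r)&:=\theta_M\sum_m\alpha_mr_m-\frac b2\norm{r}^2 .
\end{align*}
The terms of $F$ that involve $q_f$ add up to $\pi_f$, so $F-\pi_f$ does not depend on $q_f$. Expanding the market maker's payoff gives
\begin{equation}\label{eq:Pi}
\Pi(q,r)=h(r)-a\ip{Q}{r}+\Big(\frac{\theta_C}{2}-\theta_P\Big)\norm{Q}^2+\theta_P\sum_f\big[\alpha_fq_f-c_f(q_f)\big].
\end{equation}
Substituting this in \eqref{eq:hat}, we get $\hat\Pi=aF+h$ for every $\theta$.

\begin{lemma}\label{lem:key}
At each $r\in\Rset^{|\Mcal|}$ there is exactly one firm equilibrium $q(r)$, and it is the only maximizer of $F(\cdot,r)$ over $q\ge0$. For all $r$ and $s$, the quantity $D(r,s):=F(q(s),s)-F(q(r),s)$ satisfies
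\begin{equation}\label{eq:key}
0\le D(r,s)\le\frac\gamma2\norm{s-r}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $F(\cdot,r)$ is continuous and, since $c_f\ge0$, tends to $-\infty$ as $q\ge0$ grows. It therefore has a maximizer. This is a firm equilibrium, because $F-\pi_f$ does not depend on $q_f$.

Now let $q$ be any firm equilibrium at $r$. Take any $x$ with $q+x\ge0$, and put $X:=Q(x)$. The optimality of $q_f$ for firm $f$ gives $x_f\,\partial_{q_f}F(q,r)=x_f\,\partial_{q_f}\pi_f(q,r)\le0$. By Taylor's theorem and $\beta_f+c_f''\ge k_f$,
\begin{equation}\label{eq:taylor}
F(q+x,r)-F(q,r)\le-\frac12\norm{X}^2-\frac12\sum_fk_fx_f^2 .
\end{equation}
So $q$ is the only maximizer of $F(\cdot,r)$. This proves the first claim, and with it $D\ge0$.

By Cauchy--Schwarz and the definition of $\gamma$, in each market
\[
\beta_mX_m^2\le\sum_{f\in\Fcal(m)}\frac{\beta_m}{k_f}\cdot\sum_{f\in\Fcal(m)}k_fx_f^2\le\frac{\gamma}{1-\gamma}\sum_{f\in\Fcal(m)}k_fx_f^2 .
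\]
Hence the right side of \eqref{eq:taylor} is at most $-\norm{X}^2/(2\gamma)$. Replacing $r$ by $s$ adds $-\ip{X}{s-r}$ to the left side. Taking $q+x=q(s)$ and completing the square, we obtain
\[
D(r,s)\le-\frac{1}{2\gamma}\norm{X}^2-\ip{X}{s-r}\le\frac\gamma2\norm{s-r}^2.\qedhere
\]
\end{proof}

Since $D(r,s)+D(s,r)=\ip{Q(q(r))-Q(q(s))}{s-r}$, the lemma shows that raising $r_m$ by one unit lowers $Q_m$ by between $0$ and $\gamma$.

\subsection{Proof of Theorem \ref{thm:main}(a).}\label{sec:a}

Let $W(r):=\hat\Pi(q(r),r)$, and let $G(r,s):=\Pi(q(r),s)-\Pi(q(r),r)$ be the market maker's gain from deviating from $r$ to $s$. By Lemma~\ref{lem:key}, the Nash equilibria are the pairs $(q(r),r)$ with $r\in\Pcal'$ and $G(r,s)\le0$ for all $s\in\Pcal'$. Put $g_m(r):=\theta_M\alpha_m/\beta_m-aQ_m(q(r))-br_m$. Then
\begin{align}
G(r,s)&=\ip{g(r)}{s-r}-\frac b2\norm{s-r}^2,\label{eq:G}\\
W(s)-W(r)&=G(r,s)+aD(r,s).\label{eq:W}
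\end{align}
The first identity is read off from \eqref{eq:Pi}. For the second, go from $(q(r),r)$ to $(q(r),s)$ and then to $(q(s),s)$. The first step changes $\hat\Pi$ by $G(r,s)$, because $\hat\Pi-\Pi$ depends only on $q$. The second changes it by $aD(r,s)$, because $\hat\Pi=aF+h$.

By \eqref{eq:key}, both $G(r,s)$ and $W(s)-W(r)$ equal $\ip{g(r)}{s-r}+O(\norm{s-r}^2)$. So $W$ is continuous, and $W$ and $G(r,\cdot)$ have the same derivative at $r$. As $\Pcal'$ is convex, if $r$ maximizes either function over $\Pcal'$, then
\begin{equation}\label{eq:foc}
\ip{g(r)}{s-r}\le0\qquad\text{for all }s\in\Pcal'.
\end{equation}

Let $r$ be any maximizer of $W$ over the compact set $\Pcal'$, and let $s\in\Pcal'$.

\paragraph{When $b\ge0$.} Relations \eqref{eq:G} and \eqref{eq:foc} give $G(r,s)\le0$.

\paragraph{When $a>0$.} Relation \eqref{eq:W} and $D\ge0$ give $G(r,s)\le W(s)-W(r)\le0$.

\medskip\noindent
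In both cases $(q(r),r)$ is a Nash equilibrium.\qed

\subsection{Proof of Theorem \ref{thm:main}(b) and Corollary \ref{cor:closed}.}

In both statements $b\ge\gamma a^+\ge0$. Combining \eqref{eq:key}, \eqref{eq:G}, and \eqref{eq:W}, we have for all $r$ and $s$
\begin{equation}\label{eq:final}
W(s)-W(r)\le\ip{g(r)}{s-r}-\frac{b-\gamma a^+}{2}\norm{s-r}^2 .
\end{equation}
The continuous function $W$ attains its maximum on $\Pcal'$. In the theorem this holds by compactness. In the corollary it holds because $\Pcal'$ is closed and \eqref{eq:final} forces $W(s)\to-\infty$ as $\norm{s}\to\infty$. Since $b\ge0$, every maximizer $r$ gives a Nash equilibrium $(q(r),r)$, as in Section~\ref{sec:a}.

Conversely, a Nash equilibrium $(q(r),r)$ satisfies \eqref{eq:foc}. By \eqref{eq:final}, $r$ then maximizes $W$ over $\Pcal'$, and it is the only maximizer if $b>\gamma a^+$. In that case the equilibrium is unique.

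Finally, let $a>0$. By Lemma~\ref{lem:key}, $q(r)$ is the only maximizer of $\hat\Pi(\cdot,r)=aF(\cdot,r)+h(r)$, and the maximum is $W(r)$. So the optimizers of $\Ct$ are the pairs $(q(r),r)$ in which $r$ maximizes $W$ over $\Pcal'$. These are exactly the Nash equilibria.\qed

\begin{thebibliography}{99}

\bibitem{ABHMS} M.~Abolhassani, M.~H. Bateni, M.~Hajiaghayi, H.~Mahini, and A.~Sawant. Network Cournot competition. In \emph{Web and Internet Economics (WINE)}, LNCS 8877, pages 15--29, 2014.

\bibitem{BCLW} S.~Bose, D.~Cai, S.~Low, and A.~Wierman. The role of a market maker in networked Cournot competition. In \emph{IEEE Conference on Decision and Control}, 2014. arXiv:1403.7286.

\bibitem{CBW} D.~Cai, S.~Bose, and A.~Wierman. On the role of a market maker in networked Cournot competition. \emph{Mathematics of Operations Research}, 44(3):1122--1144, 2019. Results are numbered as in arXiv:1701.08896.

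\bibitem{CFMV} G.~Como, F.~Fagnani, L.~Massai, and M.~Vanelli. Equilibria in network-constrained markets with a system operator. arXiv:2501.00191, 2025.

\bibitem{Danskin} J.~M. Danskin. The theory of max-min, with applications. \emph{SIAM Journal on Applied Mathematics}, 14(4):641--664, 1966.

\bibitem{ET} I.~Ekeland and R.~Temam. \emph{Convex Analysis and Variational Problems}. North-Holland, 1976.

\bibitem{FS} J.~Farrell and C.~Shapiro. Horizontal mergers: An equilibrium analysis. \emph{American Economic Review}, 80(1):107--126, 1990.

\bibitem{MS} D.~Monderer and L.~S. Shapley. Potential games. \emph{Games and Economic Behavior}, 14(1):124--143, 1996.

\bibitem{Nesterov} Yu.~Nesterov. Smooth minimization of non-smooth functions. \emph{Mathematical Programming}, 103(1):127--152, 2005.

\bibitem{Neyman} A.~Neyman. Correlated equilibrium and potential games. \emph{International Journal of Game Theory}, 26(2):223--227, 1997.

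\bibitem{Rosen} J.~B. Rosen. Existence and uniqueness of equilibrium points for concave $n$-person games. \emph{Econometrica}, 33(3):520--534, 1965.

\bibitem{Slade} M.~E. Slade. What does an oligopoly maximize? \emph{Journal of Industrial Economics}, 42(1):45--61, 1994.

\end{thebibliography}

\end{document}
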